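\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A note on the range of the helicity cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ditlevsen and Giuliani proposed that the helicity cascade ends at a wavenumber $k_H\propto\nu^{-3/7}$, far below the Kolmogorov wavenumber $k_E\propto\nu^{-3/4}$. Later work concluded that the net helicity flux is constant up to $k_E$. We prove that $k_H$ is exactly the limit of what the Navier--Stokes equation and a Kolmogorov energy spectrum imply. The flux must be constant for $1\ll k\ll k_H$. Between a multiple of $k_H$ and $k_E$ it can follow any bounded profile. The examples are smooth time-periodic solutions with a $k^{-5/3}$ spectrum, non-vanishing energy dissipation, and forces bounded in mean square in every Sobolev norm. Up to $\nu^{-\gamma}$, $\gamma<1/2$, the flux of any given flow can be reshaped in this way by forces that tend to zero uniformly with all their spatial derivatives. The relative helicity can also remain of order one far beyond $k_H$.
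\end{abstract}
\maketitle

A joint cascade of energy and helicity, with both spectra proportional to $k^{-5/3}$, goes back to Brissaud et al.\ \cite{Brissaud} and was observed numerically by Borue and Orszag \cite{Borue}. Ditlevsen and Giuliani \cite{DG} noticed that the dissipation of each sign of helicity reaches the helicity input $\delta$ already at
\begin{equation}
k_H=\left[|\delta|^3/(\nu^3\varepsilon^2)\right]^{1/7},
\label{kH}
\end{equation}
where $\varepsilon$ is the energy input. They suggested that the helicity cascade ends there and that smaller scales are free of helicity. Chen, Chen and Eyink \cite{CCE} and Lessinnes et al.\ \cite{Lessinnes} objected that the two signs cancel, so that the net flux is constant up to $k_E=(\varepsilon/\nu^3)^{1/4}$. In their picture, which simulations support, $k_H$ concerns only the two signs separately. Both arguments assume a form for the helicity spectrum.

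Rigorous work has addressed neighbouring questions. There are conditional results on the range of constant energy flux \cite{BCPW,Drivas}, and solutions with anomalous energy dissipation under forces of limited smoothness \cite{BDL,Cheskidov}. For Euler flows there are criteria for the conservation of helicity \cite{CCFS} and examples in which a generalized helicity is not conserved \cite{GKN}. We know of no rigorous determination of the range of the helicity cascade. We shall show that the range guaranteed by the energy spectrum ends at (\ref{kH}), for the net flux itself.

Consider
\begin{equation}
\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}+\nabla P=\nu\Delta{\bf u}+{\bf f},\qquad \nabla\cdot{\bf u}=0,
\label{NS}
\end{equation}
in the periodic box $[-\pi,\pi]^3$. By a flow we mean a statistically stationary solution $({\bf u},{\bf f})$ of zero spatial mean, and $\langle\cdot\rangle$ is the average over space and ensemble. A time-periodic solution with a uniformly random phase is a flow. So is a mixture, in which one of several flows with the same $\nu$ is chosen with given probabilities, called weights. Put $U^2=\langle|{\bf u}|^2\rangle$, $\varepsilon=\langle{\bf u}\cdot{\bf f}\rangle$ and $\delta=\langle{\bf u}\cdot\nabla\times{\bf f}\rangle$. Let $F_{m,q}$ be the $L^q$ norm over the ensemble of the Sobolev norm $\|{\bf f}\|_{H^m}$. The forcing is called large-scale if every $F_{m,2}$ stays bounded as $\nu\to0$. Its spectrum then decays faster than any power, uniformly in $\nu$. We write $X\sim Y$ if $X/Y$ lies between two positive constants independent of viscosity and wavenumber.

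Let $k_j=2^j$, and let ${\bf u}_j$ and $\boldsymbol\omega_j$ be the parts of the velocity and vorticity in the shell $k_j/\sqrt2\le|{\bf k}|<\sqrt2k_j$. The energy, helicity and helicity dissipation of the shell are
\[
E_j=\tfrac12\langle|{\bf u}_j|^2\rangle,\qquad
H_j=\tfrac12\langle{\bf u}_j\cdot\boldsymbol\omega_j\rangle,\qquad
D_j=\nu\langle\nabla{\bf u}_j:\nabla\boldsymbol\omega_j\rangle .
\]
Multiplying (\ref{NS}) by $\boldsymbol\omega_{\le j}$ and averaging gives the net helicity flux,
\begin{equation}
\Pi_j\equiv\langle\boldsymbol\omega_{\le j}\cdot({\bf u}\cdot\nabla{\bf u})\rangle
=\langle{\bf u}_{\le j}\cdot\nabla\times{\bf f}\rangle-\sum_{i\le j}D_i .
\label{balance}
\end{equation}
The Schwarz inequality gives $|D_i|\le2^{5/2}\nu k_i^3E_i$. If the spectrum obeys the Kolmogorov bound $E_i\le C_0k_i^{-2/3}$, a geometric sum yields
\begin{equation}
|\Pi_j-\delta|\le 8C_0\nu k_j^{7/3}+UF_{m+1,2}\,k_j^{-m}.
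\label{bound}
\end{equation}
For $C_0=C_K\varepsilon^{2/3}$ the first term is $8C_K|\delta|(k_j/k_H)^{7/3}$. Under large-scale forcing the flux is therefore constant for $1\ll k_j\ll k_H$. This is just the estimate of \cite{DG,CCE} read as an inequality. The question is whether the dynamics enforces a cancellation that improves it.

To show that it does not, we construct three kinds of exact solution. The first carries helicity from one shell to the next with as little energy as the Schwarz inequality allows. The second carries helicity from the large scales to $k_E$, and the third supplies the energy spectrum. Several ingredients are borrowed. The linear dynamics is that of short-wave stability theory \cite{LH}. Fine cells sustained by a mean gradient are familiar from G\"ortler vortices and convection \cite{Hall,BB}. The amplification of a tiny seed, which keeps the force regular, is used in blow-up constructions \cite{CMZ,LeiRen}. The third solution uses a passive velocity component, as in \cite{BDL}. The main new step is the creation and long storage of two waves of opposite helicity.

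The first two solutions are short waves on a swirling flow. In cylindrical coordinates we take
\begin{equation}
{\bf u}=r\Omega(r,t)\,{\bf e}_\theta+{\bf w},\qquad
{\bf w}=y_1{\bf e}_r+y_2{\bf e}_\theta+(-\sigma y_1+y_3/k)\,{\bf e}_z .
\end{equation}
Here $k$ is a large integer, $\sigma$ is $0$ or $1$, and $\Omega$ is supported in $1/2<r<3$. The $y_i$ are functions of $r$, $t$ and $\phi=k(z+\sigma r)$. They are supported in $1\le r\le2$ and are $2\pi$-periodic with zero mean in $\phi$. With $\partial_r$ taken at fixed $\phi$, the field is divergence free if $y_3=-\partial_\phi^{-1}r^{-1}\partial_r(ry_1)$. Advection by ${\bf w}$ is then ${\cal A}=y_1\partial_r+y_3\partial_\phi$, which contains no factor $k$. The $\phi$-average of (\ref{NS}) is satisfied by choosing the mean force
\begin{equation}
{\bf f}_0=(\partial_t-\nu\Delta)(r\Omega\,{\bf e}_\theta)+\nabla\cdot\langle{\bf w}\otimes{\bf w}\rangle_\phi ,
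\label{meanforce}
\end{equation}
which has no small scales.

Let $R_r,R_\theta,R_z$ be the oscillating parts of the components of $\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}-\nu\Delta{\bf u}$. The pressure $-k^{-1}\partial_\phi^{-1}R_z$ removes $R_z$. There remain the equations $R_r-\sigma R_z-k^{-1}\partial_r\partial_\phi^{-1}R_z=0$ and $R_\theta=0$. Dividing the first by $1+\sigma^2$, we obtain for $y=(y_1,y_2)$
\begin{equation}
\partial_ty=My+\lambda\partial_\phi^2y+G(y),\qquad G(y)=Q(y,y)+k^{-1}{\cal R}(y),
\label{wave}
\end{equation}
where $\lambda=(1+\sigma^2)\nu k^2$ and
\begin{equation}
M=\begin{pmatrix}0&2\Omega/(1+\sigma^2)\\-\zeta&0\end{pmatrix},\qquad
Q(y,y)=-{\cal P}\begin{pmatrix}{\cal A}y_1-y_2^2/[(1+\sigma^2)r]\\ {\cal A}y_2+y_1y_2/r\end{pmatrix}.
\end{equation}
Here $\zeta=2\Omega+r\partial_r\Omega$ is the vorticity of the swirl, ${\cal P}$ removes the $\phi$-average, and $Q$ is taken symmetric and bilinear. The remainder ${\cal R}$ consists of terms linear in $y$ or $\partial_ty$ and terms quadratic in $y$. They are built from $\partial_r$, $\partial_\phi$, $\partial_\phi^{-1}$, ${\cal P}$ and smooth functions of $r$, with coefficients bounded for $\lambda\le1$. Nothing more about ${\cal R}$ will be needed.

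We use a centrifugally unstable profile $\Omega_*$, given on $1\le r\le2$ by
\begin{equation}
\Omega_*=\frac{\sqrt{1+\sigma^2}}{2\beta},\qquad
\beta=(32r^{-4}-1)^{-1/2},\qquad
\beta'=\frac{2\beta(1+\beta^2)}{r}.
\end{equation}
Its vorticity is $\zeta_*=-\sqrt{1+\sigma^2}\,\beta$. The corresponding matrix $M_*$ has eigenvalues $\pm1$ at every $r$, with eigenvectors $e_\pm=(1,\mp\zeta_*)$. We also fix a smooth $\chi(r)\ge0$, not identically zero, supported in $1<r<2$, and put $L=\ln^2k$.

It is enough to solve (\ref{wave}) up to a residual that is $O(k^{-\infty})$, meaning smaller than every power of $k$. Such a residual is $O(k^{-\infty})$ in every $H^m$, and adding it to the force makes the solution exact. For profiles, $y=O(b(t))$ will mean that every derivative in $r$ and $\phi$ is bounded by a constant times $b(t)$. Let $y^0$ solve (\ref{wave}) without $G$. Let $y^{n+1}$ solve it with the source $G(y^n)$ and the same initial value. Put $y^{-1}=0$ and $d^n=y^n-y^{n-1}$. Then $d^{n+1}$ has zero initial value and the source
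\begin{equation}
G(y^n)-G(y^{n-1})=Q(y^n+y^{n-1},d^n)+k^{-1}[{\cal R}(y^n)-{\cal R}(y^{n-1})].
\label{source}
\end{equation}
Up to sign, this is also the residual of $y^n$. We shall show that each step gains a fixed power of $k$, with constants depending on $n$ and on the number of derivatives. We then let $n\to\infty$ with $k$, so slowly that the constants involving at most $n$ steps and $n$ derivatives stay below $L$. The residual becomes $O(k^{-\infty})$, and the estimates of $y^n-y^1$ lose at most a factor $L$. The iteration need not converge.

For the first solution, fix $0<c\le1/10$ and take
\begin{equation}
\sigma=0,\qquad k=k_j,\qquad a=k^{-c},\qquad\lambda=a^2,\qquad t_0=\tfrac12\ln(1/a).
\end{equation}
The viscosity is thus $a^2/k^2$; it will be rescaled later. For $-L\le t\le t_0$ we set $\Omega=-\Omega_*\tanh t$, so that the swirl first amplifies a wave and then attenuates it. Between $t_0$ and $t_1=t_0+1$ we change $\Omega$ smoothly into a profile equal to $1/2$ on $1\le r\le2$. This rigid rotation is kept for a time $L/\lambda$. The linear solution is chosen to be
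\begin{equation}
y^0=\frac{a\chi}{\cosh t}\,\big(e^{\lambda t\partial_\phi^2}g\big)\,e_+\quad(t\le t_0),\qquad g=\cos\phi+\sin2\phi .
\end{equation}

On $[-L,t_1]$ the linear propagator from time $s$ to time $t$ is $O(e^{t-s})$. Suppose that $y^n$ and $y^{n-1}$ are $O(ae^{-|t|})$, and that $d^n$ and $\partial_td^n$ are $O(be^t)$. Then (\ref{source}) is $O((ae^{-|t|}+k^{-1})be^t)$. Duhamel's formula gives $d^{n+1}=O((a+L/k)be^t)=O(abe^t)$, and the equation gives the same bound for $\partial_td^{n+1}$. Since $a^2e^t=O(ae^{-|t|})$ for $t\le t_1$, induction yields
\begin{equation}
d^n=O(a^{n+1}e^t),\qquad y^n=O(ae^{-|t|}),\qquad -L\le t\le t_1 .
\label{stage1}
\end{equation}

At $t_0$ the first correction has become as large as $y^0$, so we compute it. For $y=y_1e_+$ we have
\[
Q_2-\beta Q_1=-\kappa\,{\cal P}y_1^2,\qquad \kappa=\beta'+\beta(1+\beta^2)/r>0 .
\]
The $e_-$ component of $Q$ is therefore $\kappa{\cal P}y_1^2/(2\beta)$. It is propagated with the factor $\cosh t/\cosh s$, and the $e_+$ component with the inverse factor. Viscosity causes relative errors $O(\lambda L)$. Using $\int_{-\infty}^\infty\cosh^{-3}s\,ds=\pi/2$, we find $y^1(t_0)=Y_+e_++Y_-e_-+O(a^{5/2})$, with
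\begin{equation}
Y_+=\frac{a\chi g}{\cosh t_0},\qquad
Y_-=\frac{\pi\kappa}{4\beta}\,a^2\chi^2\cosh t_0\;{\cal P}g^2 .
\end{equation}
Both terms are of order $a^{3/2}$, and
\[
{\cal P}g^2=\sin\phi+\tfrac12\cos2\phi+\sin3\phi-\tfrac12\cos4\phi .
\]
Let $W_l=\langle y_2\partial_\phi y_1-y_1\partial_\phi y_2\rangle_\phi$, evaluated on the $l$th harmonic of $y$. If $y=O(b)$, this harmonic contributes $kW_l+O(b^2)$ to $\langle{\bf w}\cdot\nabla\times{\bf w}\rangle_\phi$. For $y=Y_+e_++Y_-e_-$, the quantity $W_l$ is the contribution of harmonic $l$ to $-4\beta\langle Y_-\partial_\phi Y_+\rangle_\phi$. Hence $y^1(t_0)$ has
\begin{equation}
W_1=\frac\pi2\kappa\chi^3a^3,\qquad W_2=-\frac\pi2\kappa\chi^3a^3,\qquad W_3=W_4=0,
\label{pair}
\end{equation}
up to $O(a^4)$. Between $t_0$ and $t_1$ the profile is multiplied, up to $O(a^{5/2})$, by the propagator of $M$. This has determinant one, so (\ref{pair}) also holds at $t_1$. We have thus produced two waves of opposite helicity, each with relative helicity of order one.

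These waves must now survive until viscosity removes them. This is the delicate point, because the viscous time $a^{-2}$ is longer than the nonlinear time $a^{-3/2}$. The rigid rotation prevents the nonlinearity from accumulating. For $\tau=t-t_1\ge0$ the matrix $M$ is constant and $M^2=-1$. Write $y=e^{M\tau}x$. Then $Q$ is replaced by
\[
Q_\tau(x,x')=e^{-M\tau}Q(e^{M\tau}x,e^{M\tau}x').
\]
Since $e^{M\pi}=-1$, we have $Q_{\tau+\pi}=-Q_\tau$. Thus $Q_\tau=\partial_\tau N_\tau$ for a periodic bilinear operator $N_\tau$.

Call a profile $d$ slow of size $b$ if $d=O(be^{-\lambda\tau})$ and $\partial_\tau d=O(a^{5/4}be^{-\lambda\tau})$. If $x$ and $d$ are slow of sizes $a^{3/2}$ and $b$, an integration by parts in $s$ gives
\begin{equation}
\int_0^\tau e^{\lambda(\tau-s)\partial_\phi^2}Q_s(x,d)\,ds
=O\Big(a^{3/2}b\Big[1+\frac{\lambda+a^{5/4}}{\lambda}\Big]e^{-\lambda\tau}\Big)
=O(a^{3/4}be^{-\lambda\tau}).
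\label{parts}
\end{equation}
Here we used that the heat flow on functions of zero mean is $O(e^{-\lambda(\tau-s)})$, and that $\int_0^\tau e^{-\lambda(\tau-s)}e^{-2\lambda s}ds\le e^{-\lambda\tau}/\lambda$. The time derivative of (\ref{parts}) is $O(a^{3/2}be^{-\lambda\tau})$. The integral is therefore slow of size $a^{1/4}b$. So is the contribution of ${\cal R}$, which carries the much smaller factor $L/(\lambda k)$. By (\ref{stage1}) the initial value $d^n(t_1)$ is $O(a^{n+1/2})$ for $n\ge1$, and its heat flow is slow of that size. The iterate $x^0$ is slow of size $a^{3/2}$. By induction $e^{-M\tau}d^n$ is slow of size $a^{3/2+(n-1)/4}$ for $n\ge1$, and
\begin{equation}
y^n=e^{M\tau}e^{\lambda\tau\partial_\phi^2}y^1(t_1)+O(a^{7/4}e^{-\lambda\tau}).
\label{stage2}
\end{equation}

We now let $n$ grow with $k$ as described. In the first and last units of time $y$ is $O(e^{-L})=O(k^{-\infty})$, so it can be cut off smoothly there. In one further unit of time $\Omega$ is returned to its initial value. The result is an exact smooth solution of period $T\sim L/a^2$. By (\ref{meanforce}) its force is bounded in every $H^m$, uniformly in $t$ and $k$.

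Its statistics follow from (\ref{pair}) and (\ref{stage2}). The swirl has no helicity in any shell, and it is orthogonal to the waves since it does not depend on $z$. Harmonic $l$ has axial wavenumber $\pm lk$ and a smooth envelope. Up to $O(k^{-\infty})$, harmonic 1 therefore lies in shell $j$, harmonic 2 in shell $j+1$, and harmonics 3 and 4 in shell $j+2$. Higher harmonics occur only in the error terms. The helicity dissipated before $t_1$ is $O(\lambda ka^2)=O(ka^4)$. After $t_1$, harmonic $l\le4$ dissipates to leading order
\[
\int_0^\infty\lambda l^2k\,\langle W_l(t_1)\rangle\,e^{-2\lambda l^2\tau}d\tau=\tfrac12k\langle W_l(t_1)\rangle .
\]
Thus $TD_j=c_1ka^3$ and $TD_{j+1}=-c_1ka^3$, with $c_1=\frac\pi4\langle\kappa\chi^3\rangle>0$, and the other $D_i$ vanish. The errors in $TD_i$, summed in absolute value over all shells, are $O(ka^{3+1/5})$. The input term in (\ref{balance}) is $O(1)$, which is negligible because $k\ge a^{-10}$. Finally, the time integral of the wave energy is $O(a^2+a^3/\lambda)=O(a)$. For every $N$ we arrive at
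\begin{equation}
\Pi_i=-\frac{c_1ka^3}{T}\big[{\bf 1}_{i=j}+O(a^{1/5})\big],\qquad
E_i=O\Big(\frac aT\Big(\frac{k}{k_i}\Big)^{N}\Big){\bf 1}_{i\ge j}+O(k_i^{-N}),
\label{block}
\end{equation}
where the last term is due to the swirl. The mirror image has the opposite flux.

The rescaling ${\bf u}\to A{\bf u}({\bf x},At)$, ${\bf f}\to A^2{\bf f}({\bf x},At)$ multiplies the viscosity by $A$, the spectra by $A^2$ and the fluxes by $A^3$. A given viscosity $\nu$ is reached with $A=\nu k^2/a^2$. The solution, or its mirror image, then contributes a prescribed flux $p_j$ if it has the weight
\begin{equation}
\mu_j=\frac{|p_j|T}{c_1ka^3A^3}\sim\frac{|p_j|\,aL}{\nu^3k^7}.
\label{weight}
\end{equation}
Its contributions to the wave energy, to the energy of the swirl and to $F_{m,q}^q$ are, up to constants, at most
\begin{equation}
\frac{\mu_jA^2a}{T}\sim\frac{|p_j|}{\nu k^3},\qquad
\mu_jA^2\sim\frac{|p_j|L}{a^3\nu k^3},\qquad
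\mu_jA^{2q}\sim|p_j|La^{1-4q}\nu^{2q-3}k^{4q-7}.
\label{costs}
\end{equation}
The first of these is the minimum permitted by the Schwarz inequality, with no loss in $a$ or $L$.

Let the $p_j$ be bounded and let $\nu k^{7/3}$ be bounded below. Then (\ref{weight}) and the second quantity in (\ref{costs}) are bounded by negative powers of $k$. So is the third, provided $c$ is small enough and $k\le\nu^{-\gamma}$ with
\begin{equation}
\gamma<\gamma_q=\frac{2q-3}{4q-7};\qquad \gamma_2=1,\quad\gamma_{9/4}=\frac34,\quad\gamma_\infty=\frac12 .
\end{equation}
For $q=\infty$ the relevant quantity is $A^2$, which is likewise a negative power of $k$ when $\gamma<1/2$. We can therefore sum over the shells. All the series are geometric, and (\ref{block}) with $N=4$ gives our first result.

\medskip
\noindent{\bf (A)} {\it Fix $2\le q\le\infty$, $3/7<\gamma<\gamma_q$ and $p>0$. Let $k_*$ be at least a fixed positive multiple of $\nu^{-3/7}$. Let $|p_j|\le p$, with $p_j=0$ outside $k_*\le k_j\le\nu^{-\gamma}$. For small $\nu$ there are finitely many smooth periodic solutions, of total weight $\mu\to0$, whose admixture to any flow changes its flux and spectrum to
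\begin{align}
\tilde\Pi_j&=(1-\mu)\Pi_j+p_j+o(1),\label{A1}\\
0\le\tilde E_j-(1-\mu)E_j&\le\frac{Cp}{\nu k_j^3}\,{\bf 1}_{k_j\ge k_*}+o(1)\,k_j^{-2}.\label{A2}
\end{align}
Here $C$ depends only on $q$ and $\gamma$, and $o(1)\to0$ as $\nu\to0$, uniformly in $j$. The added solutions contribute $o(1)$ to every $F_{m,q}$, to $U^2$, to $\varepsilon$, to $\delta$ and to the energy flux.}
\medskip

The last three claims follow from those on $F_{m,q}$ and $U^2$ by the Schwarz inequality and the energy balance.

Taking $k_*=(Cp/C_0\nu)^{3/7}$ makes the first term in (\ref{A2}) at most $C_0k_j^{-2/3}$, while the flux at $k_*$ is changed by $p=C_0\nu k_*^{7/3}/C$. The viscous term in (\ref{bound}) is therefore sharp up to a constant. With $q=\infty$ this is achieved by forces that tend to zero uniformly in time, together with all their spatial derivatives. Intermittency corrections do not alter the conclusion. If $E_j\le C_0k_j^{-\zeta_2}$ with $2/3\le\zeta_2<1$, the argument for (\ref{bound}) gives a constant flux for $k\ll\nu^{-1/(3-\zeta_2)}$, and (A) with $q=\infty$ shows that this is sharp too.

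To make the result unconditional for flows with finite $\varepsilon$ and $\delta$, we need a Kolmogorov flow to which (A) can be applied. Define $J$ by $k_J\le\nu^{-3/4}<2k_J$. For the second solution we return to (\ref{wave}), again before rescaling, with
\begin{equation}
\sigma=1,\qquad k=k_J,\qquad a=k^{-1/3},\qquad\lambda=1,\qquad T=L/a .
\end{equation}
Let $\Sigma\le0$ be a smooth function of period one, equal to $-1$ near $0$ and to $0$ near $1/2$. Put $S(t)=L\Sigma(t/T)$, so that $\dot S=O(a)$ and $\ddot S=O(a^2)$. On $0\le t\le T$ we take
\begin{equation}
\Omega=(1+\dot S)\Omega_*,\qquad y^0=ae^{S}\chi\cos\phi\;e_+ .
\end{equation}
The propagator is $O(e^{S(t)-S(s)})$ on the first harmonic. On the higher harmonics it has an extra factor $e^{-3(t-s)}$.

Write $y\prec b$ if the first harmonic of $y$ and of $\partial_ty$ is $O(be^S)$ and the rest is $O(a^{1/2}be^S)$. Suppose that $y^n,y^{n-1}\prec a$ and $d^n\prec b$. A product of two first harmonics has no first harmonic. The first harmonic of (\ref{source}) is therefore $O(a^{3/2}be^S)$, and the rest is $O(abe^S)$. Integration costs a factor $T$ for the former and a constant for the latter, so $d^{n+1}\prec a^{1/2}Lb$. By induction $d^n\prec a(a^{1/2}L)^n$. We let $n$ grow with $k$ and cut off near $t=0$ and $t=T$, where $e^S=e^{-L}$. This gives an exact periodic solution with $y=y^0+o(a)$.

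By (\ref{meanforce}) its force is $O(a^2)$ in every $H^m$. The mean vorticity is $\zeta{\bf e}_z$, and the mean axial force is $r^{-1}\partial_r(r\langle w_rw_z\rangle_\phi)$. The helicity input is thus
\begin{equation}
-\langle w_rw_z\,\partial_r\zeta\rangle+O(k^{-\infty})
=\tfrac12a^2\langle e^{2S}\chi^2\zeta_*'\rangle+o(a^2).
\end{equation}
Its magnitude is $\sim a^2$, because $\zeta_*'<0$ and $S=0$ for a fixed fraction of the period. The waves have no Fourier modes below $k_J$, so $D_j=0$ for $j<J$. We rescale to viscosity $\nu$ with $A=2\nu k^2\sim a^{-2}$. A prescribed input $\delta$ then requires a weight $\mu\sim|\delta|a^4$, and possibly a reflection. The contributions to $U^2$ and $F_{m,2}^2$ are $O(\mu A^2)$ and $O(\mu A^4a^4)$, and both are bounded. The wave energy is $O(\mu A^2a^2)=O(k_J^{-2/3})$ and decays rapidly beyond shell $J$. For $j<J$ this solution contributes $\delta+O(k_j^{-N})$ to $\Pi_j$ and $O(k_j^{-N})$ to $E_j$.

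The third solution is steady and is written in Cartesian coordinates. Let $k=k_j$ with $1\le j\le J$, and $h=(1+\nu k^2)^{-1/2}$. Let $\alpha(x_2)=\exp[-1/(1-x_2^2)]$ for $|x_2|<1$, and $\alpha=0$ otherwise. We take
\begin{equation}
{\bf u}=(\partial_2\psi,-\partial_1\psi,B\vartheta),\qquad
\psi=\nu kh\,\alpha\sin kx_1,\qquad
\vartheta=\Theta(x_2)+h\,\alpha\cos kx_1 ,
\end{equation}
with $\Theta'=1-\varrho\,\alpha''/(k^2\alpha)$ on $|x_2|<1$. Here $\varrho$ is a fixed smooth function of $L(1-x_2^2)$, equal to 0 when this argument is below 1 and to 1 when it is above 2. Each derivative of $\varrho\alpha''/\alpha$ is bounded by a power of $L$. Hence $\Theta$ extends to a periodic function of zero mean that is bounded in every $H^m$, uniformly in $k$. Direct substitution gives
\begin{equation}
{\bf u}\cdot\nabla\vartheta-\nu\Delta\vartheta
=-\nu k^2h^2\alpha\alpha'-\nu\Theta''-\nu h(1-\varrho)\alpha''\cos kx_1 .
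\end{equation}
The last term is $O(k^{-\infty})$, since $\alpha\le e^{-L/2}$ wherever $\varrho\ne1$. The axial force is therefore $O(B)$ in every $H^m$, uniformly in $k$ and $\nu\le1$. The horizontal force is defined by (\ref{NS}) and does not depend on $B$.

We give this solution the weight $w_j/B^2$, where $w_j=4k_j^{-2/3}/(h^2\langle\alpha^2\rangle)$. Since $\nu k_J^{4/3}\le1$, the sum of the $w_j$ is bounded. Now let $B$ be very large at fixed $\nu$. The weighted contributions of the horizontal velocity and force tend to zero in every $H^m$. So do the helicity, its input and its flux, which before weighting are linear in $B$. We choose $B$ so that the total weight and all these contributions are below $\nu$ for $m\le1/\nu$. The axial components together contribute a bounded amount to each $F_{m,2}$, and $k_j^{-2/3}{\bf 1}_{j\le J}+O(k_j^{-N})$ to $E_j$.

We mix the solutions of the second and third kinds with those of (A) for $q=2$ and $\gamma=3/4$, and give the remaining weight to the fluid at rest. The energy input equals the dissipation, so $\varepsilon\sim\nu\sum_jk_j^2E_j\sim1$.

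The mixture can be replaced by a single periodic solution. We run each member for a whole number of periods, for a time nearly proportional to its weight. Consecutive members are joined by a fixed smooth divergence-free interpolation, with the force defined by (\ref{NS}). As the total time grows at fixed $\nu$, the joins become negligible in every $H^m$ and all the averages above converge to those of the mixture. We have thus proved the main result.

\medskip
\noindent{\bf (B)} {\it Fix a real $\delta$, $p>0$ and $\eta>0$, and put $k_*=(Cp/\eta\nu)^{3/7}$. For each $\nu$ let $|p_j|\le p$ be arbitrary for $k_*\le k_j<k_J$, and let $p_j=0$ otherwise. For all small $\nu$ there is a smooth time-periodic solution of (\ref{NS}) with the following properties as $\nu\to0$. The quantities $U$ and $F_{m,2}$ stay bounded for every $m$, $\varepsilon\sim1$, the helicity input tends to $\delta$, and $E_j=O(k_j^{-2/3})$ for all $j$. Uniformly in $j<J$,
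\begin{align}
|k_j^{2/3}E_j-1|&\le\eta\,(k_*/k_j)^{7/3}\,{\bf 1}_{k_j\ge k_*}+O(k_j^{-1})+o(1),\\
\Pi_j&=\delta+p_j+O(k_j^{-1})+o(1).
\end{align}}

The energy balance shows that all these solutions have the energy flux $\varepsilon+O(k_j^{-1}+\nu k_j^{4/3})$, which is constant throughout $1\ll k_j\ll k_E$. With $p_j=0$ the helicity flux is constant over the same range, as in \cite{CCE}. With $p_j=-\delta\ne0$ we have $k_*\sim k_H$. The whole net input of helicity is then dissipated in the first shell above $k_*$, and the net flux tends to zero from there to $k_E$. This is the cut-off proposed in \cite{DG}, with $k_H/k_E\sim\nu^{9/28}$. In the inertial range the energy spectra of the two solutions differ by a relative amount of order $\eta$, which is as small as we please.

Nor do the scales beyond $k_H$ have to be free of helicity. Take instead $p_j=-\nu k_j^{7/3}$ for $\nu^{-3/7}\le k_j\le\nu^{-\gamma}$, with $\gamma<3/5$. The weights (\ref{weight}) are $O(aL)$. For $q=2$ the three quantities in (\ref{costs}) become $k^{-2/3}$, $La^{-3}k^{-2/3}$ and $La^{-7}\nu^2k^{10/3}$. For small $c$ the mixture therefore still has large-scale forcing, $\varepsilon\sim1$, and $E_j\sim k_j^{-2/3}$ in the inertial range. By (\ref{pair}) and (\ref{stage2}), the solution at shell $j$ contributes $k_j^{1/3}/2$ to $H_j$ and $-k_j^{1/3}/8$ to $H_{j+1}$. The errors are $o(k_j^{1/3})$, and it contributes nothing to lower shells. Summing, we obtain
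\begin{equation}
H_j\ge\tfrac12\big[1-2^{-7/3}+o(1)\big]k_j^{1/3}\sim k_jE_j,\qquad \nu^{-3/7}\le k_j\le\nu^{-\gamma}.
\end{equation}
The relative helicity thus has one sign and is of order one over a range that can extend past the Taylor wavenumber $\nu^{-1/2}$.

In conclusion, the Navier--Stokes equation with large-scale forcing and a Kolmogorov spectrum guarantees a constant helicity flux up to $k_H$ and no further. Beyond $k_H$ every bounded flux profile occurs, and mirror symmetry need not be restored at $k_H$. The examples are special. They are anisotropic, we do not claim that they are stable, and their mean fluxes combine different epochs of the motion. Their forces depend on $\nu$ and have rapidly decaying, rather than compactly supported, spectra. In (B) the force acts in rare strong bursts and is bounded only in mean square; it is (A) that holds with uniformly small forces. The results therefore do not conflict with the simulations in \cite{CCE,Lessinnes}. They show that the cancellation seen there cannot be deduced from the equation of motion, the energy spectrum and the decay of the forcing spectrum. A proof of it would have to use a further property of developed turbulence.

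\end{document}
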